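\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Sharp Cheeger Inequality for Factors of IID}
\author{Claude}
\date{Autonomous unpublished manuscript}

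\begin{document}
\maketitle

\begin{abstract}
The Cheeger constant $h$ of an infinite graph measures how well its finite sets expand. It also limits the sparsity of any cut that is generated from independent random seeds by a symmetric rule, that is, by a \emph{factor of iid}. Cheeger's inequality shows that a balanced cut of this kind contains an $\Omega(h^2)$ fraction of the edges, and an entropy inequality of Cs\'oka, Harangi and Vir\'ag improves this to $\Omega(h/\log(1/h))$. The optimal bound has not been known.

In this paper we show that, for unimodular quasi-transitive graphs, the optimal bound is $\Theta(h/\sqrt{\log(1/h)})$. For the lower bound, we reveal the seeds as Brownian motions and divide the variance of each vertex among them, stopping once a fixed amount of quadratic variation has accumulated. The same argument bounds the cuts found by local algorithms on arbitrary finite graphs in terms of small-set expansion.

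For the matching construction, we show that the analogous statement for vertex expansion fails in Bruhat--Tits buildings, and we convert this failure into a gap for edge expansion. As a consequence, the Cheeger constants of finite quotients of a graph can be smaller than that of the graph by an unbounded factor, even when their injectivity radius tends to infinity.
\end{abstract}

\section{Introduction}

A basic parameter of an infinite graph $G=(V,E)$ is its Cheeger constant
\[
h(G):=\inf_{S\subset V,\ 0<|S|<\infty}\frac{|\partial S|}{\vol(S)},
\]
where $\partial S$ is the set of edges leaving $S$ and $\vol(S)$ is the sum of the degrees in $S$. Cheeger's inequality \cite{Dod84,AM85} relates it to the bottom $\lambda$ of the spectrum of the normalized Laplacian:
\[
h^2/2\le\lambda\le h .
\]

The definition of $h$ involves only finite sets. One can also cut an infinite graph into two parts of equal density. A natural way to do so is to give every vertex an independent random seed, and to let every vertex choose its side by applying the same rule to the seeds as seen from its own position. Such a cut is called a \emph{factor of iid}. These cuts are the limits of the outputs of randomized local algorithms, and they are the measurable subsets of the Bernoulli graphing of $G$ \cite{HLS14}. We write $b(G)$ for the infimum of the fraction of edges cut by a factor of iid that puts each vertex on each side with probability $1/2$.

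Bounds on $b(G)$ are useful in both directions. A sparse factor of iid cut can be copied to every finite graph that looks locally like $G$. Local random cuts are how one proves that large regular graphs \cite{Alo97} and large hyperbolic surfaces \cite{BCP22} expand worse than their universal covers. In the other direction, the expansion of the Bernoulli graphing is the main tool for constructing factor of iid perfect matchings \cite{LN11,CL17}.

How small can $b(G)$ be in terms of $h=h(G)$? On a Cayley graph, scattering random translates of a nearly optimal finite set gives $b(G)=O(h)$. The Bernoulli graphing inherits the spectral gap of $G$ (see \cite{LN11}), so Cheeger's inequality gives $b(G)=\Omega(h^2)$. The best lower bound that we know of is
\[
b(G)=\Omega\Big(\frac{h}{\log(2/h)}\Big),
\]
which follows from the entropy inequality of Cs\'oka, Harangi and Vir\'ag \cite{CHV20}. This leaves open whether any logarithmic loss is needed. In the examples above the loss is a constant, and we know of no earlier family in which $b(G)/h(G)$ tends to zero.

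Our main contribution is to settle this question for unimodular quasi-transitive graphs. We prove that
\[
b(G)=\Omega\Big(\frac{h}{\sqrt{\log(2/h)}}\Big)
\]
for every such graph (Theorem~\ref{thm:main}), and we show that this is attained, up to an absolute constant, for every small value of $h$ (Theorem~\ref{thm:tight}). None of the constants depends on the degree.

\subsection{Related Work}

Lyons and Nazarov \cite{LN11} used the spectral gap of the Bernoulli shift to obtain expansion of factors of iid on non-amenable Cayley graphs. Backhausz, Szegedy and Vir\'ag \cite{BSV15} studied the spectrum of the Bernoulli graphing of a regular tree. Khetan and Mj \cite{KM18} proved Cheeger and Buser inequalities for general graphings.

The closest work to ours is that of Cs\'oka, Harangi and Vir\'ag \cite{CHV20}. In our normalization, they showed that a factor of iid $F$ on a regular unimodular graph satisfies $H(F_o,F_{o'})\ge(1+h)H(F_o)$, where $(o,o')$ is a random edge and $H$ is Shannon entropy. For a balanced cut, this bounds $h\ln 2$ by the binary entropy of the fraction of cut edges. The idea of dividing the randomness of a vertex among the seeds, and then applying expansion to the share of each seed, is theirs. Fr\k{a}czyk \cite{Fra25} assigned weights to seeds in a similar spirit to study factors of vanishing density. Our lower bound follows the same plan with a different way of dividing.

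The entropy identity in Lemma~\ref{lem:rare} is standard in martingale proofs of logarithmic Sobolev inequalities \cite{CHL97}. Eldan and Gross \cite{EG22} used pathwise estimates on quadratic variation to prove inequalities for Boolean functions. The differentiation step in our construction (Lemma~\ref{lem:deriv}) is in the spirit of the linearization arguments that rule out Lipschitz extensions into Banach spaces; see \cite{JLS86,MM10}.

Bollob\'as \cite{Bol88} and Alon \cite{Alo97} showed that the best Cheeger constant of large $d$-regular graphs is about half that of the $d$-regular tree when $d$ is large. Budzinski, Curien and Petri \cite{BCP22} showed that closed hyperbolic surfaces of large genus lose a factor of at least $\pi/2-o(1)$ against the hyperbolic plane.

\section{Notation}

A weighted graph $G=(V,w)$ has symmetric weights $w_{uv}\ge0$, and loops are allowed. Every vertex has finitely many neighbors. We write
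\[
w_v:=\sum_u w_{uv}>0,\qquad \vol(S):=\sum_{v\in S}w_v,\qquad w(\partial S):=\sum_{u\in S,\ v\notin S}w_{uv}.
\]
For infinite $G$, we let $h(G)$ be the infimum of $w(\partial S)/\vol(S)$ over non-empty finite sets $S$. For finite $G$, we let $h_s(G)$ be the minimum over sets with $0<\vol(S)\le s$, and we let $\phi(G):=h_{\vol(V)/2}(G)$. We write $[m]:=\{1,\dots,m\}$.

\medskip\noindent\textbf{Unimodular Graphs.}
Let $G$ be infinite and connected, and let a group $\Gamma$ act on $V$ with finitely many orbits, preserving $w$. We call $G$, together with $\Gamma$, a \emph{unimodular graph} if there is a finitely supported random vertex $o$ that satisfies the mass transport principle
\begin{equation}\label{eq:mtp}
\E\Big[\frac1{w_o}\sum_vT(o,v)\Big]=\E\Big[\frac1{w_o}\sum_vT(v,o)\Big]
\end{equation}
for every $\Gamma$-invariant $T:V\times V\to[0,\infty]$. This holds for every Cayley graph, and more generally whenever $\Gamma$ is a closed unimodular group of automorphisms \cite[Section 8.2]{LP16}. The graph is \emph{transitive} if there is one orbit. For a finite graph, $o$ denotes a vertex chosen with probability proportional to $w_o$. In both cases $o'$ is the result of one random walk step from $o$.

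\medskip\noindent\textbf{Factors of IID.}
Let $(\omega_z)_{z\in V}$ be independent uniform seeds in $[0,1]$. A \emph{factor of iid cut} is a family of measurable functions $F_v(\omega)\in\{0,1\}$ such that $F_{\gamma v}(\gamma\omega)=F_v(\omega)$ for all $\gamma\in\Gamma$, where $(\gamma\omega)_{\gamma z}:=\omega_z$. For any random cut $F$, independent of $(o,o')$, we define
\[
\cut(F):=\Pr[F_o\ne F_{o'}],\qquad \var(F):=\sum_v\Pr[o=v]\cdot\Var(F_v).
\]
We call $F$ \emph{balanced} if $\Pr[F_v=1]=1/2$ for every $v$. Then $b(G)$ is the infimum of $\cut(F)$ over balanced factor of iid cuts. For transitive $G$, the Cheeger constant of the Bernoulli graphing is
\[
h_{\mathsf B}(G):=\inf\Big\{\frac{\Pr[F_o=1,\ F_{o'}=0]}{\Pr[F_o=1]}\ :\ F\text{ is a factor of iid cut},\ 0<\Pr[F_o=1]\le\tfrac12\Big\}.
\]

\medskip\noindent\textbf{The Modulus.}
For $p\in[0,1]$, let
\[
\ell(p):=p\sqrt{\ln(2/p)},\qquad \ell(0):=0 .
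\]
Its derivative is $\sqrt L-1/(2\sqrt L)$, where $L=\ln(2/p)>1/2$. Hence $\ell$ is increasing and concave. For $0<a\le1$,
\begin{equation}\label{eq:invert}
\ell(p)\ge a\quad\Longrightarrow\quad p\ge p_0:=\frac{a}{\sqrt{2\ln(2/a)}} ,
\end{equation}
because $\ln(2/p_0)<2\ln(2/a)$ and therefore $\ell(p_0)<a$.

\section{Overview of Results}

\subsection{Attributing a Boolean Function to Its Seeds}

To use the Cheeger constant we must produce finite sets from a factor of iid. We do this by recording how much each vertex owes to each seed. The record has to change very little when the function changes on an event of small probability.

\begin{theorem}[Stable Attribution]\label{thm:attr}
Let $I$ be countable. To every $\{0,1\}$-valued function $F$ of independent seeds $(\omega_z)_{z\in I}$ one can assign a non-negative vector $g(F)\in\ell_1(I)$ with the following properties.
\begin{enumerate}
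\item The assignment commutes with permutations of $I$, and $g(1-F)=g(F)$. If $F$ does not depend on $\omega_z$, then $g_z(F)=0$.
\item $\frac78\Var(F)\le\|g(F)\|_1\le1$.
\item $\|g(F)-g(F')\|_1\le4\sqrt2\cdot\ell(\Pr[F\ne F'])$.
\end{enumerate}
\end{theorem}

The vector $g(F)$ splits the quadratic variation of the Doob martingale of $F$ among the seeds. If $F$ and $F'$ differ on an event of probability $p$, the Cauchy--Schwarz inequality bounds the change in $g$ by a product of two terms. Each can be as large as $\sqrt{p\log(1/p)}$. One of them measures the quadratic variation accumulated on that event, and stopping the martingale reduces it to $O(\sqrt p)$.

\subsection{Cheeger Inequalities}

\begin{theorem}[Cheeger Inequality for Factors of IID]\label{thm:main}
Let $G$ be a unimodular graph with $h=h(G)>0$. Every factor of iid cut $F$ satisfies
\[
h\cdot\var(F)\le4\,\ell\big(\min\{\cut(F),1-\cut(F)\}\big).
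\]
In particular, $b(G)\ge\dfrac{h}{51\sqrt{\ln(2/h)}}$.
\end{theorem}

Because of the minimum, the theorem also limits factor of iid solutions to Max-Cut. For transitive graphs it extends to sets of every density.

\begin{corollary}[Bernoulli Graphings]\label{cor:graphing}
If $G$ is a transitive unimodular graph with $h=h(G)>0$, then $h_{\mathsf B}(G)=\Omega(h/\sqrt{\ln(2/h)})$. If $G$ is a Cayley graph, then also $h_{\mathsf B}(G)\le h$.
\end{corollary}

On finite graphs no symmetry is needed.

\begin{theorem}[Local Cuts and Small-Set Expansion]\label{thm:finite}
Let $G$ be finite, and let each $F_v\in\{0,1\}$ be a function of countably many independent seeds. Suppose that, for each seed, the vertices that depend on it have volume at most $s$. Then
\[
h_s(G)\cdot\var(F)\le4\,\ell\big(\min\{\cut(F),1-\cut(F)\}\big).
\]
\end{theorem}

For example, this applies to every $r$-round distributed algorithm with private randomness, with $s$ the largest volume of a ball of radius $r$.

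\subsection{Vertex Expansion}

For vertex boundaries there is no inequality of this kind that is independent of the degree.

\begin{theorem}[Vertex Expansion Is Not Inherited]\label{thm:vertex}
For every odd $m\ge3$ there is a transitive unimodular graph of degree at most $4m^2$ with the following properties. Every finite set $S$ has at least $|S|$ neighbors outside $S$. There is a balanced factor of iid cut in which a given vertex has a neighbor on the other side with probability at most $2/\sqrt m$.
\end{theorem}

\subsection{Tightness}

We convert the gap of order $\sqrt m$ in Theorem~\ref{thm:vertex} into a gap for edge expansion. The conversion uses truth tables of size $2^m$, and so the resulting Cheeger constant is $2^{-\Theta(m)}$.

\begin{theorem}[Tightness]\label{thm:tight}
For every $0<h\le1/36$ there is a unimodular weighted graph $G$ with
\[
h(G)=h\qquad\text{and}\qquad b(G)\le\frac{47\,h}{\sqrt{\ln(2/h)}} .
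\]
Moreover, there is a sequence of simple unweighted unimodular graphs along which $h\to0$ and $b=O(h/\sqrt{\ln(2/h)})$.
\end{theorem}

\begin{corollary}[Finite Quotients]\label{cor:quot}
The weighted graph $G$ of Theorem~\ref{thm:tight} has finite quotients $G_n$, with injectivity radius tending to infinity, such that
\[
\liminf_n h_s(G_n)\ge h\ \text{ for every fixed } s,\qquad\text{but}\qquad\limsup_n\phi(G_n)\le\frac{47\,h}{\sqrt{\ln(2/h)}} .
\]
The sparse cuts come from a balanced random cut in which each seed affects a bounded volume. Hence Theorem~\ref{thm:finite} is also tight up to a constant.
\end{corollary}

\subsubsection{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:tight} determine the least possible value of $b(G)$, given $h(G)$, up to an absolute constant. The graphs in Theorem~\ref{thm:tight} have finitely many orbits but are not transitive. For Cayley graphs, Corollary~\ref{cor:graphing} improves the known lower bound, but we do not know whether the factor $\sqrt{\log(1/h)}$ is needed there.

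\subsection{Organization}

We construct the attribution in Section~\ref{sec:attr}, and we deduce the Cheeger inequalities in Section~\ref{sec:cheeger}. In Section~\ref{sec:vertex} we collect the properties of buildings that we need and prove Theorem~\ref{thm:vertex}. Section~\ref{sec:tight} contains the proofs of Theorem~\ref{thm:tight} and Corollary~\ref{cor:quot}.

\section{Attribution via a Stopped Martingale}\label{sec:attr}

In this section we prove Theorem~\ref{thm:attr}. We generate each seed $\omega_z$ from a standard Brownian motion $(B^z_t)_{t\in[0,1]}$, using the same measurable map for all $z$. These Brownian motions are independent, and $(\cF_t)$ is the completed filtration that they generate. We write $|\cdot|$ for the norm of $\ell_2(I)$.

\begin{fact}[Martingale Representation]\label{fact:rep}
For every square-integrable $\cF_1$-measurable $F$, there is an almost everywhere unique predictable process $H=(H^z)_{z\in I}$ with $\E\int_0^1|H_t|^2dt<\infty$ such that
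\[
M_t:=\E[F\mid\cF_t]=\E F+\sum_{z}\int_0^tH^z_s\,dB^z_s .
\]
The martingale $M$ is continuous, and its quadratic variation is $A_t:=\int_0^t|H_s|^2ds$.
\end{fact}

For finite $I$ this is It\^o's theorem \cite[Chapter V]{RY99}. The countable case follows by conditioning on finite subsets of $I$ and passing to the limit with the It\^o isometry. We call $H$ the \emph{integrand} of $F$.

\begin{definition}[Attribution]
For $\{0,1\}$-valued $F$, let $\tau$ be the first time at which $A_t=1$, and let $\tau:=1$ if there is no such time. Define
\[
g_z(F):=\E\int_0^\tau(H^z_t)^2\,dt .
\]
\end{definition}

We first check that stopping loses little.

\begin{lemma}[Total Mass]\label{lem:mass}
We have $\frac78\Var(F)\le\|g(F)\|_1\le1$.
\end{lemma}

\begin{proof}
By definition $\|g(F)\|_1=\E\min\{A_1,1\}\le1$. Also $\E A_1=\Var(F)$, and
\[
\E[A_1-A_t\mid\cF_t]=M_t(1-M_t)\le\tfrac14 .
\]
Therefore
\[
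\E A_1^2=2\,\E\int_0^1(A_1-A_t)\,|H_t|^2\,dt\le\tfrac12\E A_1 .
\]
Since $\min\{a,1\}\ge a-a^2/4$ for all $a\ge 0$, we get $\|g(F)\|_1\ge\frac78\E A_1$.
\end{proof}

The next lemma is the source of the square root.

\begin{lemma}[Rare Events]\label{lem:rare}
Let $U\in\cF_1$ have probability $\rho$, and let $K$ be the integrand of $\one_U$. If $J$ is predictable and $\int_0^1|J_t|^2dt\le4$ almost surely, then
\[
\E\int_0^1|K_t|\,|J_t|\,dt\le2\sqrt2\,\rho\sqrt{\ln(1/\rho)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. Let $P_t:=\Pr[U\mid\cF_t]$ and fix $\delta>0$. It\^o's formula for the function $y\mapsto(y+\delta)\ln(y+\delta)$ gives
\[
\E\int_0^1\frac{|K_t|^2}{P_t+\delta}\,dt=2\,\E\big[(\one_U+\delta)\ln(\one_U+\delta)\big]-2(\rho+\delta)\ln(\rho+\delta).
\]
The right side tends to $2\rho\ln(1/\rho)$ as $\delta\to0$. Since $J_t$ is $\cF_t$-measurable,
\[
\E\int_0^1(P_t+\delta)|J_t|^2\,dt=\E\Big[(\one_U+\delta)\int_0^1|J_t|^2dt\Big]\le4(\rho+\delta).
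\]
Apply the Cauchy--Schwarz inequality to these two integrals and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
The first statement follows from the uniqueness in Fact~\ref{fact:rep}. Indeed, permuting the seeds permutes the coordinates of $H$, and the integrand of $1-F$ is $-H$. If $F$ does not depend on $\omega_z$, then it has a representation that uses only the other Brownian motions. The second statement is Lemma~\ref{lem:mass}.

For the third statement, let $H',A',\tau'$ be the objects associated with $F'$. Put $\sigma:=\min\{\tau,\tau'\}$ and
\[
R:=\int_0^\sigma\sum_z\big|(H^z_t)^2-(H'^z_t)^2\big|\,dt .
\]
We claim that, on every path,
\begin{equation}\label{eq:path}
\sum_z\Big|\int_0^\tau(H^z_t)^2dt-\int_0^{\tau'}(H'^z_t)^2dt\Big|\le2R .
\end{equation}
The times up to $\sigma$ contribute at most $R$, which proves the claim if $\tau=\tau'$. Suppose, by symmetry, that $\tau'<\tau$. Then $\tau'<1$, so $A'_\sigma=1$. The times after $\sigma$ contribute
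\[
A_\tau-A_\sigma\le1-A_\sigma=A'_\sigma-A_\sigma\le R .
\]
This proves \eqref{eq:path}.

Let $J_t:=(H_t+H'_t)\one_{\{t\le\sigma\}}$. Then $\int_0^1|J_t|^2dt\le2(A_\sigma+A'_\sigma)\le4$, and the Cauchy--Schwarz inequality in $\ell_2(I)$ gives $R\le\int_0^1|H_t-H'_t|\,|J_t|\,dt$. Write $F-F'=\one_{U_+}-\one_{U_-}$, where $U_+$ and $U_-$ are disjoint. Their probabilities $\rho_+$ and $\rho_-$ sum to $p:=\Pr[F\ne F']$. The process $H-H'$ is the difference of the integrands of these two indicators. Hence \eqref{eq:path} and Lemma~\ref{lem:rare} give
\[
\|g(F)-g(F')\|_1\le2\,\E R\le4\sqrt2\Big(\rho_+\sqrt{\ln(1/\rho_+)}+\rho_-\sqrt{\ln(1/\rho_-)}\Big)\le4\sqrt2\,\ell(p).
\]
The last step uses the concavity of $\rho\mapsto\rho\sqrt{\ln(1/\rho)}$ on $[0,1]$.
\end{proof}

\section{Cheeger Inequalities for Factors of IID}\label{sec:cheeger}

In this section we prove Theorem~\ref{thm:main}, Theorem~\ref{thm:finite} and Corollary~\ref{cor:graphing}. We use the usual rounding of a non-negative function by its level sets.

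\begin{proposition}\label{prop:coarea}
Let $\Phi:V\to[0,\infty)$. If $w(\partial S)\ge h\cdot\vol(S)$ for every level set $S=\{v:\Phi(v)>t\}$ with $t>0$, then
\[
h\sum_vw_v\Phi(v)\le\frac12\sum_{u,v}w_{uv}|\Phi(u)-\Phi(v)| .
\]
\end{proposition}

\begin{proof}
Integrate the assumed inequality over $t>0$.
\end{proof}

Given a random cut $F$, we write $g_z(v):=g_z(F_v)$. Apply Theorem~\ref{thm:attr}(3) to the pair $F_u,F_v$ for every edge, and average using the concavity of $\ell$. Since $g(1-F_v)=g(F_v)$, we may instead apply it to $F_u,1-F_v$ for every edge. Together with Theorem~\ref{thm:attr}(2), this gives
\begin{equation}\label{eq:two}
\E\sum_zg_z(o)\ge\tfrac78\var(F),\qquad
\E\sum_z|g_z(o)-g_z(o')|\le4\sqrt2\,\ell\big(\min\{\cut(F),1-\cut(F)\}\big).
\end{equation}
Note that $\frac87\cdot2\sqrt2<4$. So, for each of the two theorems, it suffices to prove
\begin{equation}\label{eq:goal}
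h\cdot\E\sum_zg_z(o)\le\frac12\,\E\sum_z|g_z(o)-g_z(o')| ,
\end{equation}
with $h=h_s(G)$ in the finite case.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:attr}(1), the support of $v\mapsto g_z(v)$ has volume at most $s$. Apply Proposition~\ref{prop:coarea} to this function, sum over $z$, and divide by $\vol(V)$. This gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:attr}(1), we have $g_{\gamma z}(\gamma v)=g_z(v)$ for all $\gamma\in\Gamma$. Applying \eqref{eq:mtp} to $T(z,v)=w_vg_z(v)$ gives
\[
\E\Big[\frac1{w_o}\sum_vw_vg_o(v)\Big]=\E\sum_zg_z(o)\le1 .
\]
The weights $w_v$ take finitely many values, so the level sets of $v\mapsto g_o(v)$ are finite. Applying \eqref{eq:mtp} to $T(z,u)=\sum_vw_{uv}|g_z(u)-g_z(v)|$ gives
\[
\E\Big[\frac1{w_o}\sum_{u,v}w_{uv}|g_o(u)-g_o(v)|\Big]=\E\sum_z|g_z(o)-g_z(o')| .
\]
Hence Proposition~\ref{prop:coarea}, applied to $v\mapsto g_o(v)$, yields \eqref{eq:goal}.

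If $F$ is balanced, then $\var(F)=1/4$, so $\ell(\cut(F))\ge h/16$. By \eqref{eq:invert} and the inequality $\ln(32/h)\le5\ln(2/h)$, we get $\cut(F)\ge h/(16\sqrt{10\ln(2/h)})$. Finally, $16\sqrt{10}<51$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphing}]
Let $F$ have density $\mu\le1/2$. The ratio in the definition of $h_{\mathsf B}$ equals $\cut(F)/(2\mu)$. Let $F^*$ be the pointwise maximum of $k:=\lfloor1/(2\mu)\rfloor$ independent copies of $F$. This is again a factor of iid, because each seed can be split into $k$ independent seeds. Since $1/4\le k\mu\le1/2$, the density of $F^*$ lies in $[1-e^{-1/4},1/2]$, and so $\var(F^*)\ge1/6$. Theorem~\ref{thm:main} gives $\ell(\cut(F^*))\ge h/24$. By \eqref{eq:invert},
\[
\frac{\cut(F)}{2\mu}\ge k\cdot\cut(F)\ge\cut(F^*)\ge\frac{h}{24\sqrt{2\ln(48/h)}} .
\]

Now let $G$ be a Cayley graph and let $S$ be finite. Mark each group element independently with probability $\varepsilon$, and let $F$ be the indicator of the union of the sets $\gamma S$ over marked $\gamma$. Then $\Pr[F_o=1]=1-(1-\varepsilon)^{|S|}$, and a union bound gives $\Pr[F_o=1,F_{o'}=0]\le\varepsilon\,w(\partial S)/w_o$. Letting $\varepsilon\to0$ shows that $h_{\mathsf B}(G)\le w(\partial S)/\vol(S)$.
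\end{proof}

\section{Vertex Expansion in Buildings}\label{sec:vertex}

Fix $m\ge2$ and a prime $q$ with $2m\le q\le4m$. Let $X$ be the set of chambers of the Bruhat--Tits building of $\Gamma:=\SL_m(\Q_q)$. To avoid confusion with the vertices of our graphs, we call the vertices of the building \emph{corners}. We use only the following standard properties.

\begin{fact}[{See \cite[Sections 5.3 and 6.9]{AB08}}]\label{fact:building}\leavevmode
\begin{enumerate}
\item Every chamber has $m$ corners, one of each type $i\in[m]$. Every corner lies in finitely many chambers.
\item Two distinct chambers are \emph{$i$-adjacent} if they share all corners except the one of type $i$. Every chamber $C$ has exactly $q$ chambers $i$-adjacent to it. Together with $C$, they form the \emph{$i$-panel} of $C$. The adjacency graph on $X$ is connected.
\item Fix a chamber $C_0$. Every panel contains a unique chamber closest to $C_0$, called its \emph{gate}. Every chamber is the gate of at least one of its panels.
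\item The group $\Gamma$ preserves types and acts transitively on $X$. For every invariant $T:X\times X\to[0,\infty]$, we have $\sum_DT(C_0,D)=\sum_DT(D,C_0)$.
\end{enumerate}
\end{fact}

The last assertion of (3) holds because the Weyl group is infinite, so every element can be lengthened by some generator. The identity in (4) holds because $\Gamma$ is unimodular and chamber stabilizers are compact and open.

For each chamber $C$, choose one panel of which $C$ is the gate. Let $\cP$ be the set of pairs $(C,D)$ such that $D\ne C$ lies in the panel chosen for $C$.

\begin{lemma}[Expansion Certificate]\label{lem:cert}
Every chamber is the first entry of exactly $q$ pairs of $\cP$, and the second entry of at most $m$ pairs. Consequently, every finitely supported $\Psi:X\to[0,\infty)$ satisfies
\[
(q-m)\sum_C\Psi(C)\le\sum_{(C,D)\in\cP}|\Psi(C)-\Psi(D)| .
\]
\end{lemma}

\begin{proof}
If $(C,D)\in\cP$, then $C$ is the gate of one of the $m$ panels of $D$. This gives the first statement. For the second, sum $\Psi(C)-\Psi(D)$ over $\cP$.
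\end{proof}

\noindent\textbf{Random Signs.}
Use the seed of each chamber $C$ to generate independent uniform signs $\xi_1(C),\dots,\xi_m(C)$. Give each corner $a$ of type $i$ the sign $\prod_{C\ni a}\xi_i(C)$. These products are finite and involve disjoint sets of factors, so the corners receive independent uniform signs. Let $y(C)\in\{\pm1\}^m$ list the signs of the corners of $C$ by type. The rule is $\Gamma$-equivariant, and
\begin{equation}\label{eq:signs}
y(C)\text{ is uniform on }\{\pm1\}^m,\qquad y_j(C)=y_j(D)\text{ whenever }C,D\text{ are $i$-adjacent and }j\ne i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Take the adjacency graph on $X$, which has degree $mq\le4m^2$. By Lemma~\ref{lem:cert}, a finite set $S$ has at least $q|S|/m\ge2|S|$ neighbors, so at least $|S|$ of them lie outside $S$. Let $F_C=1$ exactly when $\sum_iy_i(C)>0$. By \eqref{eq:signs}, the cut is balanced, and $C$ can have a neighbor on the other side only if $|\sum_iy_i(C)|=1$. This event has probability $2^{1-m}\binom m{(m-1)/2}\le2/\sqrt m$.
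\end{proof}

\section{A Matching Construction}\label{sec:tight}

We keep the notation of Section~\ref{sec:vertex}, and we let $N:=2^{m-1}$. Note that $m\le N$. The main result of this section is the following.

\begin{proposition}\label{prop:gm}
For every $m\ge2$ there is a unimodular weighted graph $G_m$ with
\[
h(G_m)\ge\frac1{9mN}\qquad\text{and}\qquad b(G_m)\le\frac3{mN\sqrt m} .
\]
\end{proposition}

A vertex of $G_m$ is a chamber together with the truth table of a function of its $m$ signs. Typical tables are close to weighted majorities. An edge either changes one entry of the table, or moves to an $i$-adjacent chamber when the $i$-th weight is nearly zero. Any one weight can be lowered by changing single entries, and the same edges serve all $m$ weights. This is what lets us use the certificate of Lemma~\ref{lem:cert} without losing a factor of $m$.

\subsection{The Graph}

Let $Z$ be the set of odd functions $f:\{\pm1\}^m\to\{\pm1\}$. Such a function is determined by its values on $\Omega:=\{x:x_1=1\}$, and $|\Omega|=N$. For $x\in\Omega$, let $f^x$ be obtained from $f$ by changing its values at $x$ and $-x$. The vertex set of $G_m$ is $X\times Z$, and $\Gamma$ acts on the first coordinate.

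For $\theta\in[0,1]^m$ and $x\in\{\pm1\}^m$, let
\[
a_x(\theta):=\max\{-1,\min\{1,\,m\ip{\theta,x}\}\}.
\]
The following experiment, run at a chamber $C$, produces an ordered pair of vertices $(v,v')$.
\begin{enumerate}
\item Choose $\theta$ uniformly from $[0,1]^m$. Given $\theta$, choose $f\in Z$ with independent values $f(x)$, $x\in\Omega$, of means $a_x(\theta)$. Set $v:=(C,f)$.
\item Do exactly one of the following.
\begin{itemize}
\item \emph{Flip}, with probability $1/2$. Choose $x\in\Omega$ uniformly. If $|\ip{\theta,x}|<1/m$, set $v':=(C,f^x)$.
\item \emph{Swap}, with probability $m/(2N)$. Choose a uniform type $i$ and a uniform chamber $D$ that is $i$-adjacent to $C$. If $\theta_i\le1/m$, set $v':=(D,f)$.
\item With the remaining probability, do nothing.
\end{itemize}
\item If $v'$ has not been set, let $v':=v$.
\end{enumerate}
Since $f$ and $x\mapsto a_x(\theta)$ are odd, we have $\E[f(x)\mid\theta]=a_x(\theta)$ for every $x\in\{\pm1\}^m$.

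Let $k(v,v')$ be the probability that the experiment at the chamber of $v$ produces $(v,v')$. The weights of $G_m$ are
\[
w_{vv'}:=k(v,v')+k(v',v).
\]
When $\sum_i\theta_i<1/m$, every $f$ has positive probability and every flip and swap is allowed. Hence $G_m$ is connected, and each vertex has $N+mq$ neighbors other than itself.

By Fact~\ref{fact:building}(4), the identity \eqref{eq:mtp} holds when $o$ is chosen from $\{C_0\}\times Z$ with probability proportional to $w_o$. The same fact shows that the two terms of $w$ contribute equally to every invariant average over edges. So, for every factor of iid cut $F$,
\begin{equation}\label{eq:cutexp}
\cut(F)=\Pr[F_v\ne F_{v'}],\qquad\text{where $(v,v')$ is produced by the experiment at $C_0$.}
\end{equation}

\subsection{Finite Sets Expand}

Fix a finite set $S\subset X\times Z$. We say that two vertices are \emph{separated} if exactly one of them is in $S$. With $\theta$, $f$ and $x$ distributed as in the experiment, define
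\begin{align*}
\Psi_C(\theta)&:=\Pr[(C,f)\in S\mid\theta],\\
\alpha_C&:=\Pr\big[\,|\ip{\theta,x}|<1/m,\text{ and }(C,f),(C,f^x)\text{ are separated}\,\big],\\
\beta_{CD}&:=\Pr\big[\,\theta_i\le1/m,\text{ and }(C,f),(D,f)\text{ are separated}\,\big]\qquad\text{for $i$-adjacent }C,D .
\end{align*}
Let $\alpha:=\sum_C\alpha_C$, and let $\beta$ be the sum of $\beta_{CD}$ over all ordered adjacent pairs. Then
\begin{equation}\label{eq:bdry}
w(\partial S)=\sum_{v,v'}k(v,v')\,|\one_S(v)-\one_S(v')|=\frac\alpha2+\frac\beta{2Nq} .
\end{equation}
Integrals below are over $\theta\in[0,1]^m$ unless indicated otherwise. The point of the next lemma is that its right side does not depend on $i$.

\begin{lemma}[Derivatives]\label{lem:deriv}
Each $\Psi_C$ is Lipschitz, and $\int|\partial_i\Psi_C|\le\frac{mN}2\,\alpha_C$ for every $i\in[m]$.
\end{lemma}

\begin{proof}
The function $\Psi_C$ is a multilinear polynomial in the means $(a_x)_{x\in\Omega}$, each of which is Lipschitz in $\theta$. The derivative of this polynomial in $a_x$ is half the expected change in $\one_S(C,f)$ when $f(x)$ is changed from $-1$ to $1$. So its absolute value is at most
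\[
\tfrac12\Pr[(C,f),(C,f^x)\text{ are separated}\mid\theta].
\]
For almost every $\theta$, we have $|\partial_ia_x(\theta)|=m$ if $|\ip{\theta,x}|<1/m$, and $\partial_ia_x(\theta)=0$ otherwise. Apply the chain rule, sum over the $N$ points of $\Omega$, and integrate over $\theta$.
\end{proof}

\begin{lemma}[Adjacent Chambers]\label{lem:adj}
If $C$ and $D$ are adjacent, then
\[
\int|\Psi_C-\Psi_D|\le m\,\beta_{CD}+\frac{mN}2(\alpha_C+\alpha_D).
\]
\end{lemma}

\begin{proof}
A Lipschitz function $\psi$ on $[0,1]$ satisfies $|\psi(s)|\le|\psi(t)|+\int_0^1|\psi'|$ for all $s$ and $t$. Averaging over $s\in[0,1]$ and $t\in[0,1/m]$ gives
\[
\int_0^1|\psi|\le m\int_0^{1/m}|\psi|+\int_0^1|\psi'| .
\]
Let $C$ and $D$ be $i$-adjacent. Apply this inequality to $\Psi_C-\Psi_D$ as a function of $\theta_i$, and integrate over the other coordinates. The first term is at most $m\beta_{CD}$, because $|\Psi_C(\theta)-\Psi_D(\theta)|$ is at most the conditional probability that $(C,f)$ and $(D,f)$ are separated. The second term is bounded by Lemma~\ref{lem:deriv}.
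\end{proof}

\begin{lemma}\label{lem:h}
We have $\vol(S)\le9mN\cdot w(\partial S)$.
\end{lemma}

\begin{proof}
Let
\[
\nu:=\sum_C\int\Psi_C=\sum_{v,v'}k(v,v')\one_S(v).
\]
Apply Lemma~\ref{lem:cert} to $C\mapsto\Psi_C(\theta)$ for each $\theta$, integrate, and use Lemma~\ref{lem:adj}. Every chamber occurs in at most $q+m$ pairs of $\cP$, so
\[
(q-m)\,\nu\le m\beta+\frac{mN}2(q+m)\,\alpha .
\]
Since $q\ge2m$, this and \eqref{eq:bdry} give
\[
\nu\le\frac{2m}q\,\beta+\frac{3mN}2\,\alpha\le4mN\cdot w(\partial S).
\]
Finally,
\[
\vol(S)=\sum_{v,v'}k(v,v')\big(\one_S(v)+\one_S(v')\big)\le2\nu+w(\partial S)\le9mN\cdot w(\partial S).\qedhere
\]
\end{proof}

\subsection{A Sparse Factor of IID Cut}

Generate the signs $y(C)$ as in Section~\ref{sec:vertex}, taking the seed of $C$ to be the seed of $(C,f_0)$ for one fixed $f_0\in Z$. Each vertex evaluates its own truth table:
\[
F_{(C,f)}:=\frac{1+f(y(C))}2 .
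\]
This is a factor of iid cut. It is balanced, because $f$ is odd and $y(C)$ is uniform.

We need one anti-concentration estimate. Every hyperplane section of the unit cube has volume at most $\sqrt2$ \cite{Bal86}. Hence a sum of $j$ independent uniform variables on $[-1,1]$ has density at most $1/\sqrt{2j}$. For $j\in\{m-1,m\}$ this is at most $1/\sqrt m$.

\begin{lemma}\label{lem:cut}
We have $\cut(F)\le3/(mN\sqrt m)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:cutexp} and treat the two kinds of move separately.

\emph{Flips.} For uniform $x\in\Omega$, the variable $|\ip{\theta,x}|$ is distributed as the absolute value of a sum of $m$ independent uniform variables on $[-1,1]$. So the flip is allowed with probability at most $2/(m\sqrt m)$. It changes $F$ only if $y(C)=\pm x$, which has probability $1/N$ and is independent of the experiment. Flips therefore contribute at most
\[
\frac12\cdot\frac2{m\sqrt m}\cdot\frac1N=\frac1{mN\sqrt m} .
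\]

\emph{Swaps.} Fix $i$ and $D$, and let $s:=\sum_{j\ne i}\theta_jy_j(C)$. Suppose that $\theta_i\le1/m$ and $|s|\ge2/m$. By \eqref{eq:signs}, both $\ip{\theta,y(C)}$ and $\ip{\theta,y(D)}$ have the sign of $s$, and both have absolute value at least $1/m$. So $f(y(C))=f(y(D))$ almost surely on this event. The variable $s$ is independent of $\theta_i$, and $\Pr[|s|<2/m]\le4/(m\sqrt m)$. Swaps therefore contribute at most
\[
\frac m{2N}\cdot\frac1m\cdot\frac4{m\sqrt m}=\frac2{mN\sqrt m} .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:h} and~\ref{lem:cut} prove Proposition~\ref{prop:gm}. In particular,
\begin{equation}\label{eq:ratio}
\cut(F)\le\frac{27}{\sqrt m}\,h(G_m).
\end{equation}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Weighted graphs.} Given $h\le1/36$, let $m\ge2$ be the largest integer with $9mN\le1/h$. By maximality, $\ln(2/h)\le\ln(18(m+1)2^m)\le3m$. Let $t:=h/h(G_m)\le1$, and obtain $G$ from $G_m$ by adding a loop of weight $(1/t-1)w_v$ at each vertex $v$. This multiplies both the Cheeger constant and $\cut(F)$ by $t$. So $h(G)=h$, and \eqref{eq:ratio} gives
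\[
b(G)\le\frac{27h}{\sqrt m}\le\frac{47h}{\sqrt{\ln(2/h)}} .
\]

\emph{Unweighted graphs.} Scale the weights of $G_m$ so that every positive weight is at least $1$, and round them up to integers $\tilde w$. The new graph has Cheeger constant $\tilde h\ge h(G_m)/2$, and $\cut(F)$ at most doubles. Let $\Delta:=N+mq$.

For all large $n$ there is a simple $4\Delta$-regular graph on $n$ vertices in which every set $A$ of at most $n/2$ vertices has at least $\Delta|A|$ outgoing edges \cite{Bol88}. Choose a large integer $M$. Replace each vertex $v$ by a \emph{cloud} $\{v\}\times[M\tilde w_v]$ carrying such a graph, using the same graph throughout each orbit. For each edge $\{u,v\}$ with $u\ne v$, join $(u,j)$ to $(v,j)$ for all $j\le M\tilde w_{uv}$. The result $G'_m$ is a connected simple graph with degrees between $4\Delta$ and $5\Delta$. It is unimodular by Fact~\ref{fact:building}(4).

Let $S'$ be a finite set in $G'_m$. Let $S$ be the set of $v$ for which $S'$ contains more than half of the cloud of $v$. Let $R$ be the size of the symmetric difference between $S'$ and the union of these clouds. At least $\Delta R$ edges inside clouds leave $S'$, and at least $M\tilde w(\partial S)-\Delta R$ edges between clouds leave $S'$. Hence $|\partial S'|\ge\max\{\Delta R,\ M\tilde w(\partial S)\}$, and
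\[
|S'|\le M\sum_{v\in S}\tilde w_v+R\le\frac{2\,|\partial S'|}{\tilde h} .
\]
It follows that $h(G'_m)\ge\tilde h/(10\Delta)\ge h(G_m)/(20\Delta)$. In particular, $\ln(2/h(G'_m))=O(m)$.

Extend $F$ so that it is constant on clouds. No edge inside a cloud is cut, and the cloud of $v$ has volume at least $4\Delta M\tilde w_v$. So $b(G'_m)\le2\,\cut(F)/(4\Delta)$, where $\cut(F)$ refers to $G_m$. By \eqref{eq:ratio}, we get $b(G'_m)\le270\,h(G'_m)/\sqrt m$, which is the required bound. Finally, $b(G'_m)\to0$, so $h(G'_m)\to0$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quot}]
The group $\Gamma$ contains a cocompact lattice $\Lambda$ \cite{BH78}. It is finitely generated and linear, and hence residually finite. Only finitely many conjugacy classes of $\Lambda$ move some chamber by a distance less than $n$. So $\Lambda$ has a normal subgroup $\Lambda_n$ of finite index in which every non-trivial element moves every chamber by at least $n$. Let $G_n:=\Lambda_n\backslash G$.

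A set of volume at most $s$ has boundedly many vertices. For large $n$, each of its connected components lifts to $G$ together with its incident edges. Hence $h_s(G_n)\ge h$.

Now give independent uniform signs to the $\Lambda_n$-orbits of corners, and define $F$ as before. Each sign affects a bounded volume. The proof of Lemma~\ref{lem:cut} used only \eqref{eq:signs}, which still holds. So $S:=\{v:F_v=1\}$ satisfies
\[
\E\,w(\partial S)\le\frac{47h}{\sqrt{\ln(2/h)}}\cdot\frac{\vol(V_n)}2 ,
\]
where $V_n$ is the vertex set of $G_n$. Each $F_v$ is independent of all but boundedly many others. By Chebyshev's inequality, $\vol(S)/\vol(V_n)$ tends to $1/2$ in probability. Conditioning on this ratio being $1/2+o(1)$ gives a cut with the required expansion.
\end{proof}

\begin{remark}
The cut in $G_m$ can be made equivariant under all weight-preserving automorphisms, and not only under $\Gamma$. Multiply the weights by factors in $[1,2]$ so that the weight of an edge shows whether it is a swap and, if so, determines its table $f$ and its type $i$. This changes $h$ and $\cut(F)$ by factors of at most $2$. Every automorphism then has the form $(C,f)\mapsto(\varphi(C),f)$, where $\varphi$ preserves $i$-adjacency for each $i$. The chambers containing a given corner of type $i$ form a connected component under the adjacencies of the other types. So $\varphi$ permutes the corners of each type, and $F$ is equivariant.
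\end{remark}

\end{document}
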